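\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fu}{\mathfrak u}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\bF}{\mathbf F}
\newcommand{\bN}{\mathbf N}
\newcommand{\bC}{\mathbf C}
\newcommand{\bE}{\bar E}
\def\sl{\mathfrak{sl}}
\def\gl{\mathfrak{gl}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
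\DeclareMathOperator{\GK}{GKdim}

\begin{document}
\title{Irreducibility of Witt modules over $\sl_{n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge2$ and let $V$ be any irreducible $\gl_n$-module. We give a necessary and sufficient condition for the module of tensor fields $F^\alpha_b(V)$ to be irreducible over $\sl_{n+1}$. The set of $\alpha$ for which it is reducible is either all of $\C^n$ or a finite union of families of parallel hyperplanes. For cuspidal $V$ the condition is completely explicit, and the resulting irreducible modules are not Gelfand-Tsetlin modules. This proves a conjecture of Futorny, Liu, Lu and Zhao, and replaces their sufficient condition for $\sl_3$ by a criterion valid in every rank.
\end{abstract}
\maketitle

\noindent{\em 2020 Math. Subj. Class.:} 17B10, 17B20, 17B35, 17B66

\section{Introduction}

Modules of tensor fields are central to the representation theory of the Witt algebra $\mathcal W_n$ of vector fields on the $n$-dimensional torus. Shen \cite{Sh} and Larsson \cite{La} attached such a module $F^\alpha_b(V)$ to each $\alpha\in\C^n$ and each $\gl_n$-module $V$ on which the identity matrix acts by $b$. Its irreducibility over $\mathcal W_n$ was settled by Eswara Rao \cite{E} for finite dimensional $V$, and by Liu and Zhao \cite{LZ} for infinite dimensional $V$.

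The restriction of $F^\alpha_b(V)$ to $\sl_{n+1}\subset\mathcal W_n$ is called a \emph{Witt module}. For finite dimensional $V$ these modules and their relatives are well understood, see \cite{M,GN,LL}. For infinite dimensional $V$ all their weight multiplicities are infinite. Futorny, Liu, Lu and Zhao \cite{FLLZ} treated $n=2$ and cuspidal $V$. They showed that generic Witt modules are then irreducible and are not Gelfand-Tsetlin modules in the sense of \cite{DFO}, and they conjectured that this persists for all $n$. For $n=2$ and weight modules $V$, both properties are discussed again in the recent work of Grantcharov, Hartwig and Nguyen \cite[\S7.3]{GHN}. We know of no earlier criterion for infinite dimensional $V$ when $n\ge3$.

In this paper $n$, $\alpha$ and the irreducible module $V$ are arbitrary, and $V$ need not be a weight module. Theorem \ref{main} shows that irreducibility of $F^\alpha_b(V)$ is equivalent to two conditions. The first says that $\alpha+\Z^n$ avoids certain hyperplanes, defined by Bernstein-Sato ideals of $V$. The second does not involve $\alpha$, and under a mild hypothesis on $V$ it says that a generalized Verma module is irreducible. Generic irreducibility follows for all holonomic $V$, in particular for all weight modules with finite multiplicities (Corollary \ref{generic}). It fails for some other $V$ (Example \ref{bad}). For cuspidal $V$ we compute both conditions (Theorem \ref{cusp}). Together with Proposition \ref{GT}, this proves the conjecture of \cite{FLLZ} and determines the exceptional parameters exactly.

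We borrow several ideas. Witt modules come from generalized Verma modules through the weighting functor of Mathieu and Nilsson \cite{N}. Lemma \ref{sat} is an algebraic form of the Beilinson-Bernstein argument \cite{BB}, here on projective space. Proposition \ref{chart} is an analogue, for modules that need not be holonomic, of results on Bernstein-Sato ideals due to Sabbah \cite{Sa} and to Budur, van der Veer, Wu and Zhou \cite{BVWZ}.

\section{$\sl_{n+1}$-modules of tensor fields}

Throughout, $\N=\{1,2,\dots\}$, $\Z_+=\N\cup\{0\}$, $n\ge 2$ and $N=n+1$. We put $\g=\gl_N$ and $U=U(\g)$. The matrix units of $\gl_n$ and $\g$ are $E_{ij}$ and $\bE_{ij}$. The centre of $\g$ will act by scalars, so $\g$ and $\sl_{n+1}$ have the same submodules. We write $|\mu|$ for the sum of the coordinates of a vector $\mu$.

\subsection{Witt modules}
Let $H=\{\mu\in\C^N:|\mu|=0\}$ and $Q=H\cap\Z^N$. The basis $e_i-e_N$ identifies $\C^n$ with $H$ and $\gl_n$ with $\gl(H)$. In particular $\alpha\in\C^n$ acquires the coordinate $\alpha_N=-\alpha_1-\dots-\alpha_n$.

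The subalgebra $\fm=\{X\in\g:X\C^N\subset H\}$ is spanned by the elements $X_{ij}=\bE_{ij}-\bE_{jj}$. Restriction to $H$ is a surjection $\fm\to\gl_n$, given by
\[
X_{ij}\mapsto E_{ij}-E_{jj},\qquad X_{Nj}\mapsto-E_{jj},\qquad X_{iN}\mapsto-\sum_{l=1}^nE_{il}\qquad(i,j\le n).
\]
We denote its kernel by $\fu$, and we regard $\gl_n$-modules as $\fm$-modules.

For an $\fm$-module $Y$ and $d\in\Z$, let $F^{(d)}(Y)$ be the direct sum of copies $Y(\mu)$ of $Y$, indexed by the $\mu\in\alpha+\Z^N$ with $|\mu|=d$. It is a $\g$-module under
\begin{equation}\label{act}
\bE_{ij}\,y(\mu)=\big((\mu_j+X_{ij})y\big)(\mu+e_i-e_j),\qquad1\le i,j\le N.
\end{equation}
From now on $V$ is an irreducible $\gl_n$-module on which the identity matrix acts by $b$. Then $F^{(0)}(V)$ is the Witt module $F^\alpha_b(V)$ of \cite[\S2.2]{FLLZ}. We abbreviate it to $F^\alpha$.

Define $x_i:F^{(d)}(Y)\to F^{(d+1)}(Y)$ by $x_iy(\mu)=y(\mu+e_i)$. Then $[\bE_{ij},x_l]=\delta_{jl}x_i$. Let $E$ be a finite dimensional irreducible $\g$-module with integral weights, on which the identity acts by $m$. By \eqref{act} there is a $\g$-isomorphism
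\begin{equation}\label{tensor}
E\otimes F^{(d)}(Y)\cong F^{(d+m)}(E\otimes Y),\qquad e\otimes y(\mu)\mapsto(e\otimes y)(\mu+\nu),
\end{equation}
where $e$ has weight $\nu$. It commutes with the $x_i$.

\subsection{Generalized Verma modules}
Let $\h$ be the diagonal Cartan subalgebra of $\sl_{n+1}$, and let $P=U(\h)=\C[H]$. The space $M(V)=P\otimes V$ of polynomial maps $H\to V$ is a $\g$-module under
\begin{equation}\label{verma}
(\bE_{ij}f)(\mu+e_i-e_j)=(\mu_j+X_{ij})f(\mu).
\end{equation}
An element $X\in\fm$ acts on the constant maps by $X-\tr X$, and the constant maps generate $M(V)$ freely over $U(\h)$. The stabilizer of $H$ is a parabolic subalgebra complementary to $\h$, with nilradical $\fu$. So $M(V)$ is the generalized Verma module induced from $V$, twisted by $-\tr$.

We record the central character of the $\gl_m$-module of highest weight $\lambda$ as the multiset $\{\lambda_i+m-i\}$. Let $C_m(z)$ be the Capelli polynomial, that is, the monic polynomial with coefficients in the centre of $U(\gl_m)$ that has these numbers as roots. Put
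\[
\Omega_m=m-1+\sum_{i,j}E_{ij}\otimes E_{ji}\in\End(\C^m)\otimes U(\gl_m).
\]
The characteristic identity and the Perelomov-Popov formula \cite[Ch.~7]{Mo} read
\begin{equation}\label{PP}
C_m(\Omega_m)=0,\qquad 1+\tr(z-\Omega_m)^{-1}=\frac{C_m(z+1)}{C_m(z)},
\end{equation}
with the trace taken over $\C^m$. Both can be checked on finite dimensional modules, using the Pieri rule and Weyl's dimension formula.

Let $W$ be a $\gl_n$-module on which the identity acts by $b'$. Formula \eqref{verma} on the hyperplane $|\mu|=d$ describes a module induced from $W$. Applying the Harish-Chandra homomorphism and evaluating at $\mu$, we get
\begin{equation}\label{cc}
C_N(z)\,w(\mu)=(z-c)\,\big(C_n(z)w\big)(\mu)\ \text{ in }F^{(d)}(W),\qquad c=n+d-b'.
\end{equation}
We denote the central character of $V$ by $\ell=\{\ell_1,\dots,\ell_n\}$, and we set
\[
a=n-b.
\]
Thus $F^\alpha$ and $M(V)$ have central character $\ell\cup\{a\}$.

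We use the following standard facts \cite{Ko,J}. Let $Y$ be a $\gl_m$-module with central character $\ell'$, let $R=U(\gl_m)/\Ann Y$, and let $E$ be a finite dimensional irreducible module. Then $E\otimes Y$ is killed by an ideal of finite codimension in the centre. Its generalized central characters have the form $\ell'+\nu$, with $\nu$ a weight of $E$. The algebra $(\End E\otimes R)^{\gl_m}$ is finite dimensional, and $R$ has finite length as a bimodule.

\subsection{The algebras $\A_k$}
Fix $k\in\{1,\dots,N\}$. For $i,j\ne k$, the elements $G_{ij}=X_{ij}-X_{kj}$ restrict to the matrix units of $\gl(H)$ in the basis $e_j-e_k$. On $F^{(d)}(W)$ put
\[
t_j=x_jx_k^{-1},\qquad\partial_j=\bE_{kj},\qquad\hat G_{ij}=\bE_{ij}-t_i\partial_j .
\]
Then $\hat G_{ij}w(\mu)=(G_{ij}w)(\mu+e_i-e_j)$. These operators define an action of $\A_k=\D_n\otimes U(\gl_n)$, where $\D_n$ is the Weyl algebra. This action commutes with $x_k$. Since $\sum_jx_j\bE_{ij}=(d-b')x_i$, the image of $\A_k$ contains the image of $\g$. Hence it equals $\C[t]\,U=U\,\C[t]$. The operator $\tau=\prod_{j\ne k}t_j$ shifts weights by $\omega=\sum_{j\neq k}(e_j-e_k)$.

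\begin{lemma}\label{loc}
If $F'$ is a nonzero $\A_k$-submodule of $F^\alpha$, then $\tau$ is locally nilpotent on $F^\alpha/F'$.
\end{lemma}

\begin{proof}
The union of the spaces $\tau^{-r}F'$ is a weight module stable under $\A_k$ and all $t_j^{-1}$. So it equals $\bigoplus_\mu V'(\mu)$ for a nonzero submodule $V'$ of $V$, and $V'=V$.
\end{proof}

\section{From irreducible $\gl_n$-modules to $\sl_{n+1}$-modules}

We first let $\alpha$ vary. In the definition of $F^{(d)}(V)$, extend the scalars to $P$ and replace $\alpha$ by the variable point $s$ of $H$. Call the result $\bF^{(d)}$, and put $\bF=\bF^{(0)}$. These are modules over $A[s]=A\otimes P$, where $A$ is $U$ or $\A_k$. For $r\in Q$, the substitution $s\mapsto s+r$ is an automorphism of $\bF$ that is $A$-linear and $P$-semilinear.

For a $P$-module $T$, let $T_\mu$ and $T|_\mu$ be its localization and its fibre at $\mu\in H$. Then $\bF|_\mu=F^\alpha$ for every $\mu$ in the Zariski dense set $\alpha+Q$. We need two facts from ring theory, see \cite{MR}.
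\begin{itemize}
\item[(GF)] Let $P'$ be a quotient domain of $P$, and let $T$ be a finitely generated $A\otimes P'$-module. Then $T[g^{-1}]$ is free over $P'[g^{-1}]$ for some nonzero $g\in P'$.
\item[(AR)] Let $T$ be an $A[s]$-module such that $T_\mu$ is finitely generated over $A\otimes P_\mu$ and $T|_\mu=0$. Then $T'|_\mu=0$ for every submodule $T'$ of $T$.
\end{itemize}
The first is generic freeness. The second follows from the Artin-Rees lemma for a centrally generated ideal of the noetherian ring $A\otimes P_\mu$.

Fix a nonzero $v\in V$. For $1\le k\le N$ define the \emph{Bernstein-Sato ideal}
\[
B_k=\{f\in P:\ f\cdot v(s)\in\A_k[s]\,v(s+\omega)\}.
\]
A hyperplane in $H$ is \emph{rational} if it has an equation $\sum_{i\le n}w_is_i=c$ with $w_i\in\Z$ and $c\in\C$. We call $\alpha$ \emph{resonant} if $\alpha+Q$ meets a rational hyperplane on which one of the ideals $B_k$ vanishes. In particular, every $\alpha$ is resonant if some $B_k$ is zero. By Proposition \ref{chart} below, this notion does not depend on $v$.

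\begin{lemma}\label{fg}
If $B_k=0$, then no $F^\alpha$ is finitely generated over $\A_k$. If $B_k\ne0$, then $\bF_\mu$ is finitely generated over $\A_k\otimes P_\mu$ for every $\mu\in H$.
\end{lemma}

\begin{proof}
The modules $\bN_r=\A_k[s]\,v(s-r\omega)$ increase with $r$ and exhaust $\bF$. The cyclic module $\bC=\bN_0/\bN_{-1}$ has annihilator $B_k$ in $P$, and $\bN_r/\bN_{r-1}$ is its translate under $s\mapsto s-r\omega$. Choose $g\neq0$ such that $\bC[g^{-1}]$ is free. This free module is zero exactly when $B_k\ne0$.

Every coset $\alpha+Q$ contains a point $\mu$ with $g(\mu-r\omega)\ne0$ for all $r\ge1$: take a point where $g\ne0$ and subtract a large multiple of $\omega$. Then $(\bN_r/\bN_{r-1})_\mu$ is free for all $r\ge1$. If $B_k=0$, these modules are nonzero. So the fibres $\bN_r|_\mu$, $r\ge0$, form a strictly increasing chain of submodules with union $F^\alpha$. If $B_k\ne0$, then $\bF_\mu=(\bN_0)_\mu$. Translation gives finite generation at the other points of the coset.
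\end{proof}

\begin{proposition}\label{chart}
The module $F^\alpha$ is irreducible over $\A_k$ if and only if $B_k$ vanishes on no rational hyperplane meeting $\alpha+Q$.
\end{proposition}

\begin{proof}
Suppose that $F^\alpha$ is irreducible over $\A_k$. Then $B_k\neq0$, and $\bF/\bN_{-1}$ has zero fibres on $\alpha+Q$. By Lemma \ref{fg} and (AR), so does $\bC$. Let $B_k$ vanish on a rational hyperplane $\Pi=\{p=0\}$. The localization of $\bC$ at the prime $(p)$ is nonzero and is killed by a power of $p$. Hence $\bC/p\bC$ is not a torsion $P/(p)$-module. By (GF), $\bC|_\mu\ne0$ on a dense open subset of $\Pi$. The set $\Pi\cap(\alpha+Q)$ is either empty or dense in $\Pi$, so it is empty.

Conversely, assume the condition on $B_k$. Only countably many rational hyperplanes meet $\alpha+Q$, so some $f\in B_k$ vanishes identically on none of them. Choose $w\in Q$ with $w_j>0$ for all $j\neq k$, such that the top homogeneous part of $f$ is nonzero at $w$. Put
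\[
f_1(s)=\prod_{0\le i<\max_jw_j}f(s+i\omega).
\]
Iterating the definition of $B_k$ gives $f_1\cdot v(s)\in\A_k[s]\,v(s+w)$.

\medskip
{\bf Claim.} For some $\mu\in\alpha+Q$, the polynomial $f_1$ has no zero on $\mu+\Z w$.

Let $Z$ be the Zariski closure of $\{r\in Q:f_1(\alpha+r)=0\}$. Points of $Q$ are dense in each irreducible component of $Z$, so each component is defined over $\Q$. By the choice of $f$, no component is a hyperplane. Thus $Z$ is the union of a set $Z'$ of codimension at least two and of hypersurfaces $g_i=0$. Here the $g_i$ are irreducible polynomials over $\Q$ of degree at least two which divide $f_1(\alpha+s)$.

The polynomials $g_i(r+zw)\in\Q[r,z]$ are irreducible. By the choice of $w$, they have degree $\deg g_i$ in $z$, with constant leading coefficient. By Hilbert's irreducibility theorem they remain irreducible in $\Q[z]$ for a Zariski dense set of $r\in Q$. Take such an $r$ outside the closure of $Z'+\C w$. Then $r+\Z w$ misses $Z$, and the claim holds with $\mu=\alpha+r$.

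\medskip
By the claim, the vectors $v(\mu+zw)$, $z\in\Z$, all generate the same $\A_k$-submodule. It contains $v(\mu')$ for all $\mu'\in\alpha+Q$, so it is $F^\alpha$. By Lemma \ref{loc}, every nonzero submodule contains $v(\mu+zw)$ for large $z$.
\end{proof}

The next three lemmas pass from the algebras $\A_k$ to $U$. We call a $\g$-submodule of $F^{(d)}(W)$ \emph{large} if it generates $F^{(d)}(W)$ over each of $\A_1,\dots,\A_N$. Let $S^j$ be the space of forms of degree $j$ in $x_1,\dots,x_N$.

\begin{lemma}\label{sat}
In the setting of \eqref{cc}, suppose that $W$ has a generalized central character $\ell'$ with no entry in $c+\N$. Then $F^{(d)}(W)$ has no proper large submodule. For $W=V$, the same holds for $\bF^{(d)}_\mu$, with scalars in $P_\mu$.
\end{lemma}

\begin{proof}
The proof is the same in both cases. Let $F'$ be large and let $y\in F^{(d)}(W)$. For large $j$ we have $x_k^jy\in S^jF'$ for all $k$. Hence $S^jy\subset S^jF'$ for some larger $j$. Each $S^jF'$ is a $\g$-submodule of $F^{(d+j)}(W)$, and the hypothesis on $\ell'$ persists when $d$ increases. By descending induction, it is enough to show that $S^1y\subset S^1F'$ implies $y\in F'$, for any $\g$-submodule $F'$.

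Let $K$ be the kernel of the map $\C^N\otimes F^{(d)}(W)\to F^{(d+1)}(W)$ given by $e_i\otimes y\mapsto x_iy$. It is spanned by the sums $\sum_ie_i\otimes w_i(\mu-e_i)$ with $\sum_iw_i=0$. By \eqref{act}, $\Omega_N$ preserves $K$ and replaces $w_i$, for $i\le n$, by
\[
nw_i+\sum_{j=1}^N(\mu_i-\delta_{ij}+X_{ji})w_j=(n-1)w_i+\sum_{j=1}^nE_{ji}w_j .
\]
So $\Omega_N$ acts on $(w_1,\dots,w_n)\in\C^n\otimes W$ as $\Omega_n$.

Let $q(z)$ be the quotient in the division of $C_N(z)$ by $z-c$. Its coefficients are central in $U$, and by \eqref{cc} it acts on $F^{(d)}(W)$ as $C_n(z)$. By \eqref{PP}, the matrix $q(\Omega_N)\in\End(\C^N)\otimes U$ kills $K$. Our assumption says that $\C^N\otimes y\subset K+\C^N\otimes F'$. Hence every entry of this matrix sends $y$ into $F'$.

By \eqref{PP} again, the trace of the matrix acts as the coefficient of $z^{-1}$ in the expansion at infinity of
\[
q(z)\frac{C_N(z+1)}{C_N(z)}=q(z+1)\,\frac{z+1-c}{z-c}.
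\]
This coefficient is $q(c+1)$. It acts locally finitely, with the single eigenvalue $\prod_i(c+1-\ell'_i)\ne0$. Therefore $y\in F'$.
\end{proof}

Fix $d\ge0$ so large that $\ell$ has no entry in $a+d+\N$. The next lemma needs no hypothesis on the central character.

\begin{lemma}\label{ideal}
Let $F'$ be a large submodule of $F^\alpha$, and let $J=\Ann_U(F^\alpha/F')$. Then $JF^\alpha\ne0$.
\end{lemma}

\begin{proof}
Put $c=a+d$. Consider pairs $(E',\ell')$ of the following kind. The first member is a finite dimensional irreducible $\gl_n$-module whose weights have integer coordinates at most $d$. The second is a generalized central character that occurs in $E'\otimes V$ and has no entry in $c+\N$. One such pair is $(\C,\ell)$. Choose a pair for which the multiplicity of $c$ in $\ell'$ is maximal, and let $W\neq0$ be the corresponding summand of $E'\otimes V$.

Let $\lambda'$ be the highest weight of $E'$. Let $E$ be the irreducible $\g$-module of highest weight $(d,\lambda')$, and put $m=d+|\lambda'|$. Restrict $E$ to a Levi subalgebra $\gl(H)\oplus\gl_1$, and let $E_{(j)}$, $j\le d$, be the eigenspaces of $\gl_1$. They are the quotients of an $\fm$-stable filtration of $E$, and the top quotient is $E_{(d)}=E'$. All their weights have integer coordinates at most $d$.

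By \eqref{tensor}, $E\otimes F^\alpha$ has a filtration with quotients $F^{(m)}(E_{(j)}\otimes V)$. By \eqref{cc}, the central characters of the $j$-th quotient are $\ell''\cup\{a+j\}$, where $\ell''$ occurs in $E_{(j)}\otimes V$. For $j<d$, none of them equals $\chi=\ell'\cup\{c\}$. Otherwise $\ell''$ would have no entry in $c+\N$ and would contain $c$ more often than $\ell'$ does. Hence the projection
\[
\pi:E\otimes F^\alpha\longrightarrow F^{(m)}(W)
\]
restricts to an isomorphism on the $\chi$-component of $E\otimes F^\alpha$.

Since $\pi$ commutes with all $x_ix_k^{-1}$, the submodule $\pi(E\otimes F')$ is large. By Lemma \ref{sat} it equals $F^{(m)}(W)$. Thus $E\otimes F'$ contains the $\chi$-component. Some central element of $U$ acts on $E\otimes F^\alpha$ as the projection onto this nonzero component. View this element as a matrix in $\End E\otimes U$. Its entries lie in $J$, and they do not all kill $F^\alpha$.
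\end{proof}

\begin{lemma}\label{global}
Suppose that $\alpha$ is not resonant. Then each $\bF_\mu$ is finitely generated over $U\otimes P_\mu$. Moreover, there is a finite set $\Sigma\subset\bF$ whose image generates the $U$-module $\bF|_\mu$ for every $\mu\in\alpha+Q$.
\end{lemma}

\begin{proof}
By Lemma \ref{fg}, some finite set generates $\bF^{(d)}_\mu=x_k^d\bF_\mu$ over each $\A_k\otimes P_\mu$. By Lemma \ref{sat}, it generates over $U\otimes P_\mu$. The multiplication $S^d\otimes\bF\to\bF^{(d)}$ gives an embedding $\bF\subset(S^d)^*\otimes\bF^{(d)}$ of $U[s]$-modules. Tensoring with a finite dimensional module preserves finite generation, and $U\otimes P_\mu$ is noetherian. This gives the first assertion.

Let $\bN=U[s]\,x_1^dv(s)$. By Proposition \ref{chart} and Lemma \ref{sat}, $\bF^{(d)}/\bN$ has zero fibres on $\alpha+Q$. The $U[s]$-module $\bF'=\bF\cap((S^d)^*\otimes\bN)$ has a finite generating set $\Sigma$. The quotient $\bF/\bF'$ embeds in $(S^d)^*\otimes(\bF^{(d)}/\bN)$, so by (AR) it has zero fibres on $\alpha+Q$.
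\end{proof}

\begin{theorem}\label{main}
Let $n\ge2$, let $\alpha\in\C^n$, and let $V$ be any irreducible $\gl_n$-module. The $\sl_{n+1}$-module $F^\alpha_b(V)$ is irreducible if and only if $\alpha$ is not resonant and
\begin{itemize}
\item[(T)] $M(V)/M'$ is a torsion $U(\h)$-module for every nonzero submodule $M'$ of $M(V)$.
\end{itemize}
\end{theorem}

\begin{proof}
For $f\in M(V)$ and $r\in Q$, let $f[r]\in\bF$ be the element $f(s+r)\in P\otimes V$ placed in the summand indexed by $s+r$. By \eqref{act} and \eqref{verma},
\begin{equation}\label{wt}
\bE_{ij}\,f[r]=(\bE_{ij}f)[r+e_i-e_j].
\end{equation}
So for a submodule $M'$ of $M(V)$, the elements $f[r]$ with $f\in M'$ span a $U[s]$-submodule $\bF(M')$. As a $P$-module, $T=\bF/\bF(M')$ is a direct sum of translates of $M(V)/M'$. For $\mu\in\alpha+Q$, the image of $\bF(M')$ in $\bF|_\mu=F^\alpha$ is spanned by the values of the elements of $M'$ on $\alpha+Q$. It is nonzero if $M'\ne0$.

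Suppose that $F^\alpha$ is irreducible. Then $\alpha$ is not resonant, by Proposition \ref{chart}. If $M'\ne0$, then $T$ has zero fibres on $\alpha+Q$. By Lemma \ref{global} and (AR), so does every cyclic $U[s]$-submodule of $T$. By (GF), every such submodule is torsion. This proves (T).

Conversely, assume both conditions, and let $F'$ be a nonzero submodule of $F^\alpha$. It is large by Proposition \ref{chart}. Let $J=\Ann_U(F^\alpha/F')$ and $M'=JM(V)$. The ideal $J$ is graded by $Q$, so \eqref{wt} gives $\bF(M')=J\bF$. Hence $M'\ne0$ by Lemma \ref{ideal}. By (T), there is a nonzero $g\in P$ with $g\Sigma\subset J\bF$. Specializing at a point $\mu\in\alpha+Q$ with $g(\mu)\neq0$, we get $F^\alpha=JF^\alpha\subset F'$.
\end{proof}

Condition (T) holds whenever $M(V)$ is irreducible, and usually only then. For the first assertion of the next proposition, compare Mazorchuk and Stroppel \cite{MS}.

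\begin{proposition}\label{T}
\begin{enumerate}[\rm(a)]
\item Irreducibility of $M(V)$ depends only on $\Ann V$. It holds if $\ell_i-a\notin\N$ for all $i$.
\item Suppose that no nonzero vector of $V$ is killed by the nilradical of the stabilizer of a hyperplane in $\C^n$. Then {\rm(T)} holds if and only if $M(V)$ is irreducible.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The centre of a Levi subalgebra grades $M(V)$. If we undo the twist by the trace, the component of degree $j$ is the $\gl_n$-module $M_j=S^j(\fu)^*\otimes V$. The action of $S^j(\fu)$ gives a map $M_j\to S^j(\fu)^*\otimes M_0=M_j$, and $M(V)$ is irreducible if and only if all these maps are injective. The $j$-th map is given by an element of the finite dimensional algebra
\[
\big(\End S^j(\fu)^*\otimes U(\gl_n)/\Ann V\big)^{\gl_n},
\]
which acts faithfully on $M_j$. The map is injective exactly when this element is invertible, and that depends only on $\Ann V$.

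If $M(V)$ is reducible, the lowest component of a proper nonzero submodule is killed by $\fu$. By the Harish-Chandra homomorphism,
\begin{equation}\label{link}
\ell'\cup\{a+j\}=\ell\cup\{a\}\quad\text{for some $j>0$ and some $\ell'$ occurring in $M_j$}.
\end{equation}
In particular $a+j\in\ell$.

(b) Suppose that (T) holds and $M(V)$ is reducible. An irreducible quotient $L$ of $M(V)$ contains $V$ and is torsion over $P$. Let $\mathfrak q\ne0$ be an associated prime of $L$ of maximal height. For $r\in Q$, let $\mathfrak q_r=\{f(s-r):f\in\mathfrak q\}$, and let $L_r$ be the subspace of $L$ killed by $\mathfrak q_r$. Then $\bE_{ij}L_r\subset L_{r+e_i-e_j}$, so the $L_r$ span $L$. By maximality, $L_r$ is torsion free over $P/\mathfrak q_r$. Hence the sum of the $L_r$, taken over distinct ideals $\mathfrak q_r$, is direct.

The stabilizer of $\mathfrak q$ in $Q$ does not span $H$, so some nonzero $h\in\h$ vanishes on it. The operator equal to $h-r(h)$ on $L_r$ is well defined and commutes with $\g$. By Schur's lemma it is a scalar, so $h$ is diagonalizable on $L$.

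Choose $\epsilon\in\C$ with $H'=e^{\epsilon h}H\ne H$. Since $\fu$ is locally nilpotent on $L$, so is $\fu'=e^{\epsilon h}\fu e^{-\epsilon h}$. The image of $\fu'\cap\fm$ in $\gl(H)$ is the abelian nilradical of the stabilizer of $H\cap H'$. It is locally nilpotent on $V$, so it kills a nonzero vector. This is a contradiction.
\end{proof}

The hypothesis in (b) cannot be omitted. For $V=\Lambda^n\C^n$, the only proper nonzero quotient of $M(V)$ is the trivial module.

Recall that $V$ is \emph{holonomic} if $2\GK V=\GK(U(\gl_n)/\Ann V)$. Irreducible highest weight modules are holonomic \cite{J}. So are all irreducible weight modules with finite multiplicities, since they are twisted localizations of highest weight modules \cite{DMP,G}.

\begin{corollary}\label{generic}
The set of $\alpha\in\C^n$ for which $F^\alpha_b(V)$ is reducible is either $\C^n$ or a finite union of sets
\[
\{\alpha:\ w_1\alpha_1+\dots+w_n\alpha_n\in c+\Z\},\qquad0\ne w\in\Z^n,\ c\in\C.
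\]
The second case occurs whenever $V$ is holonomic and $\ell_i+b-n\notin\N$ for all $i$.
\end{corollary}

\begin{proof}
A nonzero ideal vanishes on only finitely many hyperplanes, so the first assertion follows from Theorem \ref{main}. For the second, by Proposition \ref{T}(a) and Lemma \ref{fg}, it suffices to show that $F^\alpha$ is finitely generated over each $\A_k$. We adapt Bernstein's argument \cite{Be}.

Put $R=U(\gl_n)/\Ann V$ and $\delta=n+\GK V$. The ideals of $\A_k$ come from ideals of $U(\gl_n)$, and these are graded by the adjoint action of the $G_{jj}$. Hence $\A_k$ acts on $F^\alpha$ through a faithful action of $\D_n\otimes R$.

Consider the span of the vectors $(uv)(\alpha+r)$ with $u\in U(\gl_n)$ of degree at most $j$ and $-j\le r_i\le j$ for all $i$. These spans filter the $\A_k$-module $F^\alpha$ and have dimension $O(j^\delta)$. So finitely generated submodules have dimension at most $\delta$, and their multiplicities in dimension $\delta$ are bounded. Choose such a submodule $F'$ of maximal multiplicity. Then every cyclic submodule of $F^\alpha/F'$ has dimension less than $\delta=\frac12\GK(\D_n\otimes R)$. By Gabber's inequality \cite[Theorem 9.11]{KL}, it is not faithful.

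The ring $R$ is prime and has finite length as a bimodule, so it has a least nonzero ideal $R'$. We conclude that $R'F^\alpha\subset F'$. But $R'F^\alpha$ is a nonzero submodule stable under $\tau^{-1}$, so it equals $F^\alpha$ by Lemma \ref{loc}.
\end{proof}

Twisting $V$ by $\kappa\tr$ adds $(n+1)\kappa$ to each $\ell_i+b$. So for every holonomic irreducible $\sl_n$-module, $F^\alpha_b(V)$ is irreducible for generic $(\alpha,b)$. Some hypothesis on $V$ is needed here.

\begin{example}\label{bad}
By Stafford \cite{St}, there is an irreducible module $Y=\D_2/\D_2p$, where $p$ is an operator of positive order in two variables $u_2,u_3$. After a translation, we may assume that the principal symbol of $p$ is not identically zero over the origin. Right multiplication by $p$ on $\D_2/(u_2\D_2+u_3\D_2)$ then raises degrees by exactly the order of $p$. So its cokernel $Y/(u_2Y+u_3Y)$ is infinite dimensional.

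Let $V$ be the irreducible $\D_3$-module $Y\otimes e^{u_4}\C[u_4]$. Let $\gl_4$ act by $E_{ij}=u_iD_j$, where $u_1=1$, $D_j=\partial/\partial u_j$ for $j>1$, and $D_1=-\sum_{j>1}u_jD_j$. The operator $E_{14}=D_4$ is bijective and locally finite. So every $\gl_4$-submodule is stable under $u_i=E_{i4}D_4^{-1}$ and $D_j=E_{1j}$. Thus $V$ is irreducible over $\gl_4$, and $V/\sum_jE_{jj}V$ is infinite dimensional.

Take $\alpha=0$ and suppose that $F^0$ is finitely generated over $\A_5$. The quotient $F^0/\sum_j\partial_jF^0$ has weight spaces $V/\sum_{j\le4}(\mu_j+1-E_{jj})V$. They vanish unless $\mu_1+\dots+\mu_4=-4$. So only finitely many monomials in $t$ are needed on each generator, and this quotient is a finitely generated weight module over $R=U(\gl_4)/\Ann V$. The weight zero part of $R\subset\D_3$ is generated by the $E_{jj}$, so the weight spaces are finite dimensional. This is false for $\mu_1=\dots=\mu_4=-1$.

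By Lemma \ref{fg}, $B_5=0$. Twisting $V$ by $\kappa\tr$ only translates $B_5$. Hence for this $\sl_4$-module, $F^\alpha_b(V)$ is not even finitely generated, for any $\alpha$ and $b$.
\end{example}

\section{From cuspidal $\gl_n$-modules to $\sl_{n+1}$-modules}

In this section $V$ is irreducible and \emph{cuspidal}: it is a weight module with finite multiplicities on which all $E_{ij}$, $i\ne j$, are injective. We use two known descriptions of such modules.

For a sequence $\ell\in\C^n$, let $\Delta(\ell)$ and $L(\ell)$ be the Verma module and the irreducible module of highest weight $(\ell_i-n+i)_i$. By Mathieu's classification \cite[\S8]{M}, $V$ is a twisted localization of a module $L(\ell)$ with
\begin{equation}\label{normal}
\ell_i-\ell_{i+1}\in\N\quad(1\le i\le n-2),\qquad\ell_{n-1}-\ell_n\notin\N.
\end{equation}
In particular $\Ann V=\Ann L(\ell)$. We order the central character of $V$ in this way.

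For $\beta\in(\C\setminus\Z)^n$ and $\kappa\in\C$, let $V_{\beta,\kappa}$ be the span of the monomials $y^\gamma$ with $\gamma\in\beta+\Z^n$ and $|\gamma|=|\beta|$. Let $E_{ij}$ act on it by $y_i\partial_{y_j}+\kappa\delta_{ij}$. These are the irreducible cuspidal modules with one dimensional weight spaces. By Britten and Lemire \cite{BL}, $V$ embeds in $E\otimes V_{\beta,\kappa}$ for some $\beta,\kappa$ and some finite dimensional irreducible $E$ with integral weights.

Fix any weight $\lambda$ of $V$, and consider the following conditions:
\begin{gather}
\alpha_i-\lambda_i\notin\Z\quad\text{for }1\le i\le n,\label{c1}\\
\alpha_1+\dots+\alpha_n+\ell_1\notin\Z,\label{c2}\\
\sum_{i\in I}\alpha_i+b-(|I|-1)\ell_1\notin\Z\quad\text{for all nonempty }I\subset\{1,\dots,n\},\label{c3}\\
\ell_n-a\notin\N,\quad\text{and}\quad a\in\{\ell_2,\dots,\ell_n\}\ \text{ if }\ \ell_1-a\in\N.\label{c4}
\end{gather}

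\begin{lemma}\label{res}
The parameter $\alpha$ is not resonant if and only if \eqref{c1}, \eqref{c2} and \eqref{c3} hold.
\end{lemma}

\begin{proof}
{\bf Step 1: reduction to $V_{\beta,\kappa}$.}
Call a $\gl_n$-module $W$ \emph{clean} if, for each $k$, $F^{(0)}(W)$ has no nonzero $\A_k$-quotient on which $\tau$ is locally nilpotent. By Lemma \ref{loc} and Proposition \ref{chart}, an irreducible $W$ is clean if and only if $\alpha$ is not resonant for $W$. Quotients of clean modules are clean.

If $W$ is clean and $E$ is as above, then $E\otimes W$ is clean. Indeed, there is an isomorphism $E\otimes F^{(0)}(W)\cong F^{(0)}(E\otimes W)$ given by
\[
e\otimes w(\mu)\mapsto(e\otimes w)\Big(\mu+\sum_{j\ne k}r_j(e_j-e_k)\Big),\qquad\text{where }G_{jj}e=r_je.
\]
It is $\A_k$-linear if $\D_n$ acts on the second factor and $\gl_n$ acts diagonally. A nonzero map from this module to a module $T$ gives a nonzero map $F^{(0)}(W)\to E^*\otimes T$. If $\tau$ is locally nilpotent on $T$, it is so on $E^*\otimes T$.

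The Britten-Lemire embedding makes some $V_{\beta,\kappa}$ a quotient of $E^*\otimes V$. Applied to the restricted dual of $V$, it makes $V$ a quotient of some $E\otimes V_{\beta,\kappa}$. In both cases the weights and central characters of $V$ and $V_{\beta,\kappa}$ agree modulo $\Z$. Thus
\[
\lambda_i\equiv\beta_i+\kappa,\qquad b\equiv|\beta|+n\kappa,\qquad\ell\equiv\{\kappa,\dots,\kappa,|\beta|+\kappa\}.
\]
For $n\ge3$ this forces $\ell_1\equiv\kappa$. For $n=2$ we may instead have $\ell_1\equiv b-\kappa$, which only interchanges \eqref{c2} with the case $|I|=2$ of \eqref{c3}. Put $\nu_j=\alpha_j-\kappa$ for $1\le j\le N$. The three conditions together become
\begin{enumerate}[\rm(i)]
\item $\nu_i-\beta_i\notin\Z$ for $i\le n$;
\item $\nu_N\notin\Z$;
\item $\sum_{j\in S}\nu_j-|\beta|\notin\Z$ whenever $N\in S\subsetneq\{1,\dots,N\}$.
\end{enumerate}
It now suffices to show, for $V=V_{\beta,\kappa}$, that $F^\alpha$ is irreducible over all $\A_k$ if and only if (i)--(iii) hold. Below we let each $\nu_j$ vary in its class modulo $\Z$.

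\medskip
{\bf Step 2: sufficiency.}
Fix $k$. Put $y_N=0$ and $\xi_j=t_j(y_j-y_k)$ for $j\ne k$. Identify $y^\gamma(\mu)$ with the function $y^\gamma\prod_{j\neq k}t_j^{\mu_j-\kappa}$ of $(t,\xi)$. Then $\partial_j=\partial_{t_j}$ and $\hat G_{ij}=\xi_i\partial_{\xi_j}+\kappa\delta_{ij}$. Dropping the restriction $|\gamma|=|\beta|$, we obtain a module $\widetilde F$ over the Weyl algebra in $(t,\xi)$. It is graded by the degree in $\xi$, and $F^\alpha$ is one of its components. The operators of degree zero form the image of $\A_k$. So it is enough to prove that $\widetilde F$ is irreducible.

For $k=N$ we have $\widetilde F=\prod_{i\le n}t_i^{\nu_i-\beta_i}\xi_i^{\beta_i}\cdot\C[t^{\pm1},\xi^{\pm1}]$, which is irreducible by (i).

Let $k\le n$, and put $p_i=t_N\xi_i-t_i\xi_N=t_it_Ny_i$ for $i\ne k,N$. Since $\xi_N=-t_Ny_k$, the module $\widetilde F$ is spanned by the monomials
\[
m=t_N^{\nu_N-|\gamma|}\,\xi_N^{\gamma_k}\prod_{i\ne k,N}t_i^{\nu_i-\gamma_i}p_i^{\gamma_i}
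\]
in the $2n$ functions $t_N,\xi_N,t_i,p_i$. These functions are coordinates where $t_N\ne0$. So $\widetilde F$ is irreducible over the localization of the Weyl algebra at their product.

Suppose that $\widetilde F$ has a proper nonzero quotient. Localize this quotient at a maximal subset of the $2n$ functions for which the result is nonzero. We get another quotient of $\widetilde F$. The remaining functions form a nonempty set $\Lambda$, and they are locally nilpotent on it. Hence some monomial $m$ has a nonzero image $\bar m$ killed by $\Lambda$. If $u\in\Lambda$ belongs to a coordinate system, then $u\partial_u\bar m=-\bar m$. There are three cases.

If $t_N\notin\Lambda$, we use the $2n$ functions as coordinates. The exponent in $m$ of any $u\in\Lambda$ must be $-1$. This contradicts (i) or $\beta_i\notin\Z$.

If $t_N,\xi_N\in\Lambda$, we use the coordinates $(t,\xi)$. The operator $t_N\partial_{t_N}+\xi_N\partial_{\xi_N}$ multiplies $m$ by $\nu_N$ and $\bar m$ by $-2$. This contradicts (ii).

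If $t_N\in\Lambda$ and $\xi_N\notin\Lambda$, put $S=\{j\neq k:t_j\in\Lambda\}$. Since $p_i\bar m=-t_i\xi_N\bar m$, we have $p_i\in\Lambda$ if and only if $i\in S$. In the coordinates $(t,\xi)$,
\[
\sum_{j\in S}t_j\partial_{t_j}m=\Big(\sum_{j\in S}\nu_j-|\gamma|+t_N\sum_{i\notin S,\,i\ne k}\gamma_i\xi_ip_i^{-1}\Big)m .
\]
Passing to $\bar m$ gives $\sum_{j\in S}\nu_j-|\gamma|=-|S|$. This contradicts (iii).

\medskip
{\bf Step 3: necessity.}
If $\nu_i-\beta_i\in\Z$, take $k=N$. The monomials of $F^\alpha$ in which $t_i$ has a nonnegative exponent span a proper nonzero submodule. So we may assume (i).

Let $N\in S\subsetneq\{1,\dots,N\}$. Suppose that, for some choice of the $\nu_j$, a nonzero functional $\phi$ on $V$ kills the images of the operators
\begin{equation}\label{ops}
\nu_j+(y_i-y_j)\partial_{y_j},\qquad\nu_N-y_i\sum_{l=1}^n\partial_{y_l}\qquad(i\notin S,\ j\in S\setminus\{N\}).
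\end{equation}
Let $\mathfrak n$ be the span of the $\bE_{ij}$ with $i\notin S$ and $j\in S$. Choose $\mu\in\alpha+Q$ with $\mu_j+1-\kappa=\nu_j$ for all $j\in S$. These $\bE_{ij}$ map into $V(\mu)$ by the operators \eqref{ops}, so $V(\mu)\not\subset\mathfrak nF^\alpha$.

Let $F_+$ be the sum of the $V(\mu')$ with $\sum_{j\in S}(\mu'_j-\mu_j)>0$. For $k\notin S$, it is stable under $\C[t]$ and under all $\bE_{ij}\notin\mathfrak n$. Hence
\[
\A_kF_+=U(\mathfrak n)F_+\subset F_++\mathfrak nF^\alpha\ne F^\alpha .
\]
It remains to construct $\phi$ when (ii) or (iii) fails.

If (ii) fails, take $S=\{N\}$ and $\nu_N=-1$. Choose nonzero numbers $\eta_1,\dots,\eta_n$ with sum zero, and put $\phi(y^\gamma)=\prod_l\Gamma(\gamma_l+1)\eta_l^{\beta_l-\gamma_l}$. Then
\[
\phi(y_i\partial_{y_l}y^\gamma)=\big((\gamma_i+1)\eta_l/\eta_i-\delta_{il}\big)\phi(y^\gamma).
\]
The sum over $l$ is $-\phi(y^\gamma)$, as required.

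If (iii) fails for $S$, arrange that $\sum_{j\in S}\nu_j=|\beta|$, and put
\[
\phi(y^\gamma)=\prod_{j\in S\setminus\{N\}}\frac{\Gamma(\gamma_j+1)}{\Gamma(\gamma_j+1-\nu_j)}.
\]
This is nonzero by (i). For $i\notin S$, the ratio $\phi(y_i\partial_{y_l}y^\gamma)/\phi(y^\gamma)$ equals $\gamma_l-\nu_l$ if $l\in S$, and $\gamma_l$ otherwise. So $\phi$ kills the images of \eqref{ops}.
\end{proof}

\begin{lemma}\label{vermacusp}
The module $M(V)$ is irreducible if and only if \eqref{c4} holds.
\end{lemma}

\begin{proof}
By Proposition \ref{T}(a) we may replace $V$ by $L(\ell)$. In a basis of $\C^N$ extending that of $H$, the module $M(V)$ is then a quotient of the Verma module $\Delta(\ell,a)=M(\Delta(\ell))$.

Suppose that \eqref{c4} fails. If $\ell_n-a=j\in\N$, then the $j$-th power of the last negative simple root vector produces a nonzero singular vector in $M_j$. Otherwise $\ell_1-a\in\N$ and $a\notin\ell$. The least entry $a+j$ of $\ell$ in $a+\N$ then occurs only once. Replace it by $a$ to obtain a sequence $\ell'$, which lies in the same facet as $\ell$.

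The weight $\ell'-\ell$ is extremal in $S^j(\fu)^*$. By the translation principle \cite[Ch.~7]{H}, the $\ell'$-components of $S^j(\fu)^*\otimes\Delta(\ell)$ and $S^j(\fu)^*\otimes L(\ell)$ are $\Delta(\ell')$ and $L(\ell')$. By Verma's theorem, $\Delta(\ell',a+j)$ embeds in $\Delta(\ell,a)$. Its highest weight vector generates the first of these components, so it has nonzero image in the second. Hence $M(V)$ is reducible.

Now suppose that \eqref{c4} holds and $M(V)$ is reducible. Take $j$ and $\ell'$ as in \eqref{link}. Since $a+j\in\ell$, conditions \eqref{normal} and \eqref{c4} give $\ell_1-a\in\N$ and $a\in\ell$. Write $\Delta^{\rm p}$ for the parabolic Verma modules of $\gl_n$ with Levi subalgebra $\gl_{n-1}\oplus\gl_1$.

\medskip
{\bf Claim.} $L(\ell)$ is a subquotient of $\Delta^{\rm p}(\tilde\ell)$ for a rearrangement $\tilde\ell$ of $\ell$ with $a\in\{\tilde\ell_1,\dots,\tilde\ell_{n-1}\}$ and $\tilde\ell_n-a\notin\N$.

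If $a\in\{\ell_1,\dots,\ell_{n-1}\}$, take $\tilde\ell=\ell$. Otherwise $a=\ell_n$, the entries of $\ell$ are distinct and congruent modulo $\Z$, and $a-\ell_{n-1}\in\N$. Exchange $a$ with the greatest entry below it to get $\tilde\ell$. The generalized BGG resolution \cite{Le} contains a nonzero map $\Delta^{\rm p}(\ell)\to\Delta^{\rm p}(\tilde\ell)$, which proves the claim.

\medskip
The module $S^j(\fu)^*\otimes\Delta^{\rm p}(\tilde\ell)$ is filtered by modules $\Delta^{\rm p}(\ell'')$, where $\ell''_1,\dots,\ell''_{n-1}$ are distinct and $\tilde\ell_n-\ell''_n\in\Z_+$. One of these $\ell''$ is a rearrangement of $\ell'$, so it contains $a$ once more than $\tilde\ell$ does. It can contain $a$ at most twice. Hence $\ell''_n=a\ne\tilde\ell_n$, and so $\tilde\ell_n-a\in\N$. This contradicts the claim.
\end{proof}

We need one more observation, which follows by comparing top components for a suitable total order on the lattice.
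\begin{itemize}
\item[$(*)$] Let an operator on a space graded by a lattice be a finite sum of homogeneous components. Suppose that it has a nonzero component of nonzero degree, and that all such components are injective. Then it has no eigenvector.
\end{itemize}

\begin{theorem}\label{cusp}
Let $n\ge2$ and let $V$ be an irreducible cuspidal $\gl_n$-module. Let $\lambda$ be a weight of $V$, let $\ell$ be as in \eqref{normal}, and let $a=n-b$. The $\sl_{n+1}$-module $F^\alpha_b(V)$ is irreducible if and only if \eqref{c1}, \eqref{c2}, \eqref{c3} and \eqref{c4} hold.
\end{theorem}

\begin{proof}
By $(*)$, every nondiagonal matrix acts injectively on $V$. So Proposition \ref{T}(b) applies. The result follows from Theorem \ref{main} and Lemmas \ref{res} and \ref{vermacusp}.
\end{proof}

\begin{remark}
Let $n=2$, and use the parameters $\lambda,b,c$ of \cite[\S3]{FLLZ}. There the identity acts by $2b$, one weight is $(b+\lambda,b-\lambda)$, and $\ell=\{b+c,\,b-c+1\}$. By Theorem \ref{cusp}, $F^\alpha_{2b}(V)$ is irreducible if and only if
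\[
\alpha_1-b-\lambda,\quad\alpha_2-b+\lambda,\quad\alpha_1+2b,\quad\alpha_2+2b,\quad\alpha_1+\alpha_2+b\pm c
\]
are not integers, and neither $3b+c-2$ nor $3b-c-1$ is a positive integer. So every condition on $\alpha$ in \cite[Theorem 3.2]{FLLZ} is necessary, while the condition $c\pm3b\notin\Z$ is not.
\end{remark}

\section{Witt modules and Gelfand-Tsetlin subalgebras}

An ordered basis of $\C^N$ determines a chain $\gl_1\subset\dots\subset\gl_N$. The centres of the enveloping algebras in this chain generate a \emph{Gelfand-Tsetlin subalgebra} of $U$. On a Gelfand-Tsetlin module this commutative subalgebra acts locally finitely \cite{DFO}, so it has a common eigenvector. The proof below extends the argument of \cite[\S4]{FLLZ} to all $n$ and all bases.

\begin{proposition}\label{GT}
Let $V$ be irreducible and cuspidal, and assume \eqref{c1}. Then no Gelfand-Tsetlin subalgebra has a common eigenvector in $F^\alpha_b(V)$.
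\end{proposition}

\begin{proof}
For $i<j$, the element $\bE_{ij}\bE_{ji}$ acts on $V(\mu)$ by $(\mu_j+1+X_{ij})(\mu_i+X_{ji})$. For the weight grading of $V$, its components of nonzero degree are
\[
\begin{cases}
E_{ij}(\mu_i-E_{ii})\ \text{ and }\ (\mu_j+1-E_{jj})E_{ji}&\text{if }j\le n,\\
-E_{il}(\mu_i-E_{ii}),\ l\ne i,&\text{if }j=N.
\end{cases}
\]
They are injective by \eqref{c1}. By $(*)$, $\bE_{ij}\bE_{ji}$ has no eigenvector. Neither has $\bE_{ji}\bE_{ij}$, which differs from it by a scalar on each weight space. So all root vectors are injective on $F^\alpha$. By $(*)$ again, no nondiagonal element of $\g$ has an eigenvector.

The Gelfand-Tsetlin subalgebra of a basis contains all matrices that are diagonal in that basis. If it has a common eigenvector, the basis is therefore the standard one, up to order and scalars. The subalgebra then contains some $\bE_{ij}\bE_{ji}$ with $i<j$, which is a contradiction.
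\end{proof}

Thus, for every $n\ge2$, all the irreducible modules of Theorem \ref{cusp} have infinite dimensional weight spaces and are not Gelfand-Tsetlin modules. Conditions \eqref{c1}--\eqref{c4} hold for generic parameters, so the conjecture of \cite{FLLZ} follows.

\end{document}
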